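\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\Lie}{\operatorname{Lie}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A global mirror map to cscK moduli for del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stoppa realised the mirror map of a del Pezzo surface $X$ of degree $d\geq 3$ as a map from a relatively compact domain $U$ of complexified K\"ahler classes to a moduli space $\fM_U$ of surfaces with constant scalar curvature K\"ahler (cscK) metrics. We show that a single polarisation works for all K\"ahler parameters. The mirror map is thus defined on the whole of $H^2(X,\C)$. Its image is relatively compact, and the Weil-Petersson form pulls back to a K\"ahler metric on $H^2(X,\C)/\C c_1(X)$. The bound on the degree is sharp: for $d\leq 2$ the mirror of $(X,c_1(X))$ is $K$-unstable for every polarisation.\\
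\textbf{MSC 2020:} 14J33, 32Q26 (Primary) 14J27, 53C55 (Secondary)
\end{abstract}

\section{Introduction}

The compactified Landau-Ginzburg (LG) mirror of a del Pezzo surface $X$ is a rational elliptic surface, whose complex structure depends on a complexified K\"ahler class on $X$. To regard this assignment as a map to a separated moduli space of polarised manifolds, one needs a polarisation for which the mirrors are stable. Stoppa \cite{Stoppa} proposed to use polarisations containing cscK metrics, and treated bounded sets of K\"ahler parameters. In this paper we remove the boundedness, and determine the degrees in which the proposal can be carried out.

\subsection{Compactified toric LG models}\label{LGSec}

Suppose that the smooth del Pezzo surface $X$, of degree $d$, degenerates to the Gorenstein toric surface $T_\Delta$ with reflexive fan polygon $\Delta$. Such a degeneration exists precisely when $d\geq 3$. We recall Przyjalkowski's construction of the mirror (\cite{Prz}, Section 3; see also \cite{Stoppa}, Section 4). Polygons are labelled as in \cite{GGLP}.

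Let $v_1,\dots,v_n$, $n=12-d$, be the lattice points of $\partial\Delta$ in cyclic order. Using the crepant resolution of $T_\Delta$, one identifies $H^2(X,\C)$ with the space of functions on $\{v_l\}$ modulo linear functions, so that $c_1(X)=[1,\dots,1]$. For $H=[h_1,\dots,h_n]$, the potential mirror to the class $c_1(X)+H$ is a Laurent polynomial $f_H$ with Newton polygon $\Delta$. Its part supported on an edge with lattice points $v_i,\dots,v_j$ is
\begin{equation*}
e^{-h_i}x^{v_i}\prod_{l=i}^{j-1}\big(1+e^{h_l-h_{l+1}}x^{v_{l+1}-v_l}\big).
\end{equation*}
Let $Y_\Delta$ be the minimal resolution of the toric surface whose fan polygon is the polar of $\Delta$. The pencil defined by $f_H$ on $Y_\Delta$ has $n$ base points, counted with multiplicity. They lie in the one-dimensional orbits corresponding to the edges of $\Delta$, and are given by
\begin{equation}\label{basePoints}
p_l=\{x^{v_{l+1}-v_l}=-e^{h_{l+1}-h_l}\}.
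\end{equation}
Blowing them up successively, on the proper transforms of the toric boundary, gives the compactified LG model $Z_H$. It is a relatively minimal rational elliptic surface, and the proper transform $D$ of the boundary is a fibre of type $I_d$.

\subsection{Maps of moduli spaces}

\begin{thm}[Fujiki-Schumacher \cite{FS}]
Polarised manifolds with discrete automorphism group and a cscK metric in the class of the polarisation have a separated coarse moduli space $\fM$. It carries a Weil-Petersson form $\Omega_{WP}$, whose pullback to the base of a family is the $L^2$ form on the harmonic representatives of Kodaira-Spencer classes.
\end{thm}

The main theorem of \cite{Stoppa} (Theorem 1.6 there) states that, for $X$ as above, $c_1(X)+H\mapsto Z_H$ defines a holomorphic map $U\to\fM_U$. Here $U$ is a relatively compact, arbitrarily large neighbourhood of $c_1(X)$ in the complexified K\"ahler cone. The polarisation, and with it the target, depends on $U$.

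\subsection{del Pezzo surfaces of degree at least 3}

\begin{thm}\label{MainThm}
Let $X$ be a smooth del Pezzo surface with a Gorenstein toric degeneration. There is a holomorphic map
\begin{equation*}
\Theta\!:H^2(X,\C)\to\fM
\end{equation*}
taking each class $c_1(X)+H$ to the surface $Z_H$, endowed with a cscK polarisation. Moreover,
\begin{itemize}
\item[$(i)$] the image of $\Theta$ is relatively compact in $\fM$;
\item[$(ii)$] at every point, $\Theta^*\Omega_{WP}$ is semipositive with kernel $\C c_1(X)$, so it descends to a K\"ahler metric on $H^2(X,\C)/\C c_1(X)$.
\end{itemize}
\end{thm}

In particular $\Theta$ is defined on the entire complexified K\"ahler cone. The proof occupies Sections \ref{DefSec}-\ref{P9Sec}.

\begin{rmk}
For $d\geq 5$ all fibres of $Z_H$ are reduced. In these degrees the existence of a global $\Theta$ can also be deduced from the work of Hattori \cite{Hattori} and Hashizume-Hattori \cite{HH} on adiabatic classes, as suggested in \cite{Stoppa}, Remark 1.9. Their criterion fails in degrees $4$ and $3$, where the anticanonical mirror has a fibre of type $I_1^*$, respectively $IV^*$.
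\end{rmk}

\begin{rmk}
For the cubic surface and $H=0$, the pencil is $|(x+y+z)^3,xyz|$ on $\PP^2$, and its three distinct base points are collinear. In Section 4.1 of the arXiv version of \cite{Stoppa} their blowup is identified with the del Pezzo surface $S_6$ of degree $6$, so that argument does not apply as written. We use different polarisations, and our proof does not rely on the existence results of \cite{Stoppa}.
\end{rmk}

The dependence on $U$ in \cite{Stoppa} comes from gluing estimates, which are not uniform when base points approach the torus-fixed points. We avoid gluing altogether. We show that \emph{all} the surfaces $Z_H$ are arbitrarily small deformations of \emph{one} smooth toric surface $Z_*$, in an equivariant family whose weights lie in an open half-plane. In degrees $3,4,5$ the torus involved is not that of the LG model. The surface $Z_*$ has a cscK class at which the Futaki invariant is a submersion. Moving this class, we can prescribe the character in the GIT problem that governs nearby cscK metrics. The half-plane condition makes the GIT quotient compact, and this gives uniformity.

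The local theory of cscK deformations goes back to LeBrun-Simanca \cite{LS} and Sz\'ekelyhidi \cite{Sz}; see Rollin-Tipler \cite{RT} for toric manifolds. Varying the class and the complex structure together is the subject of Sektnan-Tipler \cite{ST}, and Proposition \ref{TowerProp} is a variant of their wall-crossing theorem. We include a proof, since we need one class for a whole GIT chamber.

\subsection{del Pezzo surfaces of degree 1 and 2}

For $d=2$ and $d=1$ the anticanonical mirror is the relatively minimal elliptic surface defined by the Hori-Vafa potential $(1+x+y)^4/(xy)$, respectively $(1+x+y)^6/(xy^2)$; see e.g. \cite{GR}. Its singular fibres are $III^*,I_2,I_1$, respectively $II^*,I_1,I_1$, and they determine the surface \cite{MP}. Hattori \cite{Hattori} showed that adiabatic polarisations on these surfaces are $K$-unstable. That is also true for the mirror of the cubic, which has cscK classes by Theorem \ref{MainThm}. In lower degree there are none.

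\begin{thm}\label{LowThm}
The anticanonical mirrors of the del Pezzo surfaces of degree $1$ and $2$ are $K$-unstable for every polarisation. They admit no cscK metric in any K\"ahler class.
\end{thm}

\begin{cor}
The mirror map of a smooth del Pezzo surface $X$ can be realised as a map to $\fM$, on some domain containing $c_1(X)$, if and only if $K_X^2\geq 3$. In that case the domain can be taken to be $H^2(X,\C)$.
\end{cor}

Theorem \ref{LowThm} is proved in Sections \ref{LowSec}-\ref{Deg2Sec}. We do not address the conditional result of \cite{Stoppa} on Fano threefolds.

\section{Deformations of toric cscK surfaces}\label{DefSec}

Let $T=(\C^*)^2$, with compact torus $K$. We identify $\mathfrak{k}^\vee$ with $\R^2$, with basis of characters $e_1,e_2$. The Futaki invariant of a toric surface is a smooth map $\Fut$ from its K\"ahler cone to $\mathfrak{k}^\vee$. We say that a smooth projective toric surface \emph{dominates} $S_6$ if it has a toric birational morphism to $S_6$. Its holomorphic vector fields then descend to $S_6$, so they are exactly $\Lie T$.

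\subsection{First step: the toric surface}

The following statement is of Arezzo-Pacard-Singer type \cite{APS}. We derive it from Donaldson's existence theorem by a radial estimate, as in \cite{ZZ}.

\begin{lemma}\label{ToricLemma}
If $Z_*$ dominates $S_6$, it has a $K$-invariant cscK metric in a class $\Omega_0$ at which $\Fut$ is a submersion.
\end{lemma}

\begin{proof}
For a moment polygon $P$ with lattice boundary measure $d\sigma$, put
\begin{equation*}
\mathcal{L}(\phi)=\int_{\partial P}\phi\,d\sigma-\bar S\int_P\phi,
\end{equation*}
with $\bar S$ chosen so that $\mathcal{L}(1)=0$. Up to a constant factor, $\Fut$ is the restriction of $\mathcal{L}$ to linear functions. By \cite{DonToric}, Theorem 1, a toric cscK metric exists if $\Fut=0$ and $\mathcal{L}(\phi)>0$ for every convex, non-affine $\phi$.

Present $Z_*$ as an iterated toric blowup $\pi\!:Z_*\to S_6\to\PP^2$, with total exceptional divisors $E_j$. Consider the classes $\pi^*c_1(\PP^2)-\sum m_jE_j$. Their polygons are obtained by cutting corners from the triangle $P_0$ with vertices $(-1,-1),(2,-1),(-1,2)$, for which $\bar S=2$. The $j$th cut removes boundary mass $m_j$ and area $m_j^2/2$ near the vertex $x_j$ of $P_0$ lying under $E_j$. Hence $\Fut$ is a rational function of $m$, regular at $0$, and
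\begin{equation*}
\Fut(m)=-\sum m_jx_j+O(|m|^2).
\end{equation*}
All three vertices occur, so the differential at $0$ is surjective.

Choose $m^0$ such that $-\sum m^0_jE_j$ is $\pi$-ample. Rescaling separately over the three vertices, we arrange that the $m_j^0$ over each vertex sum to $1$. Then $m^0$ lies in the kernel of the differential, so there is a curve $m(s)=sm^0+O(s^2)$ on which $\Fut=0$. For small $s>0$ the class $m(s)$ is K\"ahler and $\Fut$ is a submersion there. Let $P$ be its polygon.

Let $\phi$ be convex and not affine. We may assume $\phi\geq\phi(0)=0$, so that $\phi(rx)\leq r\phi(x)$ for $0\leq r\leq1$. The integral of $\phi$ over the triangle spanned by $0$ and an edge $E$ is
\begin{equation*}
\lambda_E\int_E\int_0^1\phi(rx)\,r\,dr\,d\sigma,
\end{equation*}
where $\lambda_E$ is the lattice distance of $E$ from $0$. For the three long edges $\lambda_E=1$, and this is at most $\frac13\int_E\phi\,d\sigma$. For the other edges $\lambda_E$ is bounded. So there is a fixed $\eta>0$ such that the region $r>1-\eta$ contributes at most $\frac13\int_E\phi\,d\sigma$. What remains has area $O(s)$ and lies in $(1-\eta)P_0$. There $\phi\leq C_\eta\int_P\phi$ for small $s$, by the mean value inequality. Therefore
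\begin{equation*}
(1-O(s))\int_P\phi\leq\frac13\int_{\partial P}\phi\,d\sigma,
\end{equation*}
uniformly in $\phi$. As $\bar S=2+O(s)$, we get $\mathcal{L}(\phi)>0$ for small $s$.
\end{proof}

\subsection{Second step: linear towers}

\begin{definition}\label{TowerDef}
Let $Y$ dominate $S_6$. Let $V_1,\dots,V_N$ be representations of $T$, all of whose weights lie in one open half-plane. A \emph{linear tower} over $Y$ is a sequence of $T$-equivariant families $\cZ_k\to V_1\oplus\dots\oplus V_k$, with $\cZ_0=Y$, in which $\cZ_k$ is the blowup of $\cZ_{k-1}\times V_k$ along an equivariant section $s_k$. We require that, for each $v\in V_1\oplus\dots\oplus V_{k-1}$, the map $s_k(v,\cdot)$ is an immersion of $V_k$ into the fibre over $v$.
\end{definition}

We write $\cZ\to V$ for the last family and $Z_v$ for its fibres. The fibre $Z_*$ over $0$ is obtained by blowing up $T$-fixed points, so it is toric and dominates $S_6$.

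\begin{lemma}\label{KSLemma}
The Kodaira-Spencer map $V\to H^1(Z_*,TZ_*)$ is injective. If $v\in V$ has finite stabiliser, then $Z_v$ has discrete automorphisms.
\end{lemma}

\begin{proof}
For the blowup $W'$ of a smooth surface $W$ at $p$ there is an exact sequence
\begin{equation*}
0\to H^0(TW')\to H^0(TW)\to T_pW\to H^1(TW')\to H^1(TW)\to0.
\end{equation*}
The connecting map gives the Kodaira-Spencer class of moving $p$, and the next map is compatible with blowing down in families.

Let $v_k$ be the first nonzero component of $v\in V$. Over the line $\C v$ the family $\cZ_{k-1}$ is trivial, and the $k$th centre leaves a $T$-fixed point with nonzero velocity. All holomorphic vector fields vanish at that point. So the class of $\cZ_k$ in the direction $v$ is nonzero, and hence so is that of $\cZ$.

The same sequence and the immersion condition show, by induction on $k$, that $H^0(TZ_v)=\{\xi\in\Lie T:\xi\cdot v=0\}$.
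\end{proof}

\subsection{Third step: moving the K\"ahler class}

Write $v=\sum v_w$ for the weight decomposition in $V$. Fix $\chi\in\R^2$ not proportional to any weight. Let $V^\chi$ be the open set of $v$ such that $\chi$ lies in the convex cone spanned by $\{w:v_w\neq0\}$. For such $v$ these weights span $\R^2$, and $\chi$ is interior to the cone. In particular $v$ has finite stabiliser.

\begin{prop}\label{TowerProp}
There is a rational class $\Omega$ containing a cscK metric on $Z_v$ for every $v\in V^\chi$. The resulting holomorphic map $V^\chi\to\fM$ is $T$-invariant and has compact image.
\end{prop}

\begin{proof}
\emph{Reduction to finite dimensions.} Let $\Omega_0$ be given by Lemma \ref{ToricLemma}. Line bundles on $\cZ$ span $H^2(Z_*,\R)$. So for $\Omega$ near $\Omega_0$ there are $K$-invariant closed real $(1,1)$-forms $\omega_\Omega$ on $\cZ$, depending smoothly on $\Omega$, with class $\Omega$ on the fibres, such that $\omega_{\Omega_0}|_{Z_*}$ is the cscK metric. They are K\"ahler on the fibres over a small invariant ball $B\subset V$. Fix a $K$-equivariant smooth trivialisation of $\cZ|_B$.

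The kernel $\mathcal{H}$ of the Lichnerowicz operator of the cscK metric is spanned by the constants and the Hamiltonians of $K$. By the implicit function theorem, for $(b,\Omega)$ near $(0,\Omega_0)$ there is a unique small $\varphi(b,\Omega)\perp\mathcal{H}$ such that the scalar curvature of $\omega_\Omega|_{Z_b}+i\partial\bar\partial\varphi(b,\Omega)$ lies in $\mathcal{H}$. After shrinking $B$, elliptic regularity and uniqueness show that $\varphi(\cdot,\Omega)$ is a smooth $K$-invariant function on $\cZ|_B$, depending smoothly on $\Omega$. We replace $\omega_\Omega$ by $\omega_\Omega+i\partial\bar\partial\varphi(\cdot,\Omega)$.

\emph{The moment map.} The $\omega_\Omega$-orthogonal complement of the fibres is a symplectic connection. Parallel transport along rays gives a $K$-equivariant map $J_\Omega$ from $B$ to the space of complex structures compatible with $\omega_\Omega|_{Z_*}$. The horizontal distribution is complex, so the differential of $J_\Omega$ at $0$ is complex linear and represents the Kodaira-Spencer map. By Lemma \ref{KSLemma}, the pullback to $B$ of the $L^2$ K\"ahler form is a positive Hermitian form at $0$. By the theorem of Fujiki and Donaldson \cite{Fujiki,DonMoment}, a moment map for this pullback is
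\begin{equation*}
\langle\nu(b,\Omega),\xi\rangle=\int_{Z_*}h_\xi\, s(J_\Omega(b))\,\omega_\Omega^2,
\end{equation*}
where $s$ is the scalar curvature and $h_\xi$ is the Hamiltonian of $\xi\in\mathfrak{k}$ with mean zero. Taylor expansion of the moment map equation gives
\begin{equation}\label{expansion}
\nu(b,\Omega)=\Fut(\Omega)+\epsilon\,\mu(b)+O\big(|b|^3+|b|^2|\Omega-\Omega_0|\big),\qquad\mu(b)=\sum_w|b_w|^2w,
\end{equation}
for a $K$-invariant Hermitian norm and a conventional sign $\epsilon=\pm1$.

At $(0,\Omega_0)$ the $L^2$ pairing between $\mathcal{H}/\R$ and the transported functions $h_\xi$ is nondegenerate, and so it stays nondegenerate nearby. Hence, near $(0,\Omega_0)$, the equation $\nu(b,\Omega)=0$ implies that $\omega_\Omega|_{Z_b}$ is cscK.

\emph{Finding zeros.} The set $\Sigma=\mu^{-1}(\chi)$ is contained in $V^\chi$. It is compact, because the weights lie in an open half-plane. For $a\in\R^2$ let $e^a\in T$ act on the weight space $w$ by $e^{\langle w,a\rangle}$. If $v\in V^\chi$, the function $a\mapsto\frac12|e^av|^2-\langle\chi,a\rangle$ is proper and bounded below, and at its minimum $e^av\in\Sigma$. Thus every $T$-orbit in $V^\chi$ meets $\Sigma$. For $v\in\Sigma$ and $|a|=1$ we have
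\begin{equation*}
\langle\mu(e^av)-\chi,a\rangle=\sum_w|v_w|^2\big(e^{2\langle w,a\rangle}-1\big)\langle w,a\rangle>0.
\end{equation*}
Since $\Fut$ is a submersion, there is a smooth path $\Omega_t$ from $\Omega_0$ with $\Fut(\Omega_t)=-\epsilon t\chi$. By \eqref{expansion},
\begin{equation*}
\epsilon\,t^{-1}\nu(\sqrt t\,e^av,\Omega_t)\to\mu(e^av)-\chi\quad\text{as }t\to0^+,
\end{equation*}
uniformly for $v\in\Sigma$ and $|a|\leq1$. Fix a small $t>0$, and then a rational class $\Omega$ close to $\Omega_t$. By compactness, $\langle\epsilon\,\nu(\sqrt t\,e^av,\Omega),a\rangle>0$ for all $v\in\Sigma$ and $|a|=1$. Brouwer's theorem gives, for each $v\in\Sigma$, a zero of $a\mapsto\nu(\sqrt t\,e^av,\Omega)$ with $|a|<1$.

The set $V^\chi$ is invariant under scalars, so each of its $T$-orbits meets $\sqrt t\,\Sigma$, and therefore contains a cscK fibre. As $T$ acts trivially on cohomology, the polarised fibres along an orbit are isomorphic. This proves existence and $T$-invariance. The automorphisms are discrete by Lemma \ref{KSLemma}. Finally, the image of $V^\chi$ in $\fM$ equals that of the compact set $\Sigma$.
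\end{proof}

\section{Reduction to eight polygons}\label{RedSec}

Let $\mathcal{C}_\Delta\cong(\C^*)^n$ be the space of ordered configurations $(p_1,\dots,p_n)$ on $Y_\Delta$, where $p_l$ is any point of the orbit containing \eqref{basePoints}. Points are allowed to coincide. Successive blowups along the boundary give a smooth family over $\mathcal{C}_\Delta$. In Sections \ref{HighSec}-\ref{P9Sec} we prove the following.

\begin{prop}\label{CasesProp}
Let $\Delta$ be one of $P_3$, $P_{4a}$, $P_{4b}$, $P_{5a}$, $P_{6a}$, $P_{7a}$, $P_{8a}$, $P_9$. There are a linear tower $\cZ\to V$ and a vector $\chi$ such that the family over $\mathcal{C}_\Delta$ is locally the pullback of $\cZ$ by holomorphic maps to $V^\chi$, which agree on overlaps up to the action of $T$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The other eight reflexive polygons are connected to those in the list by mutations through reflexive polygons (see \cite{GGLP}). Namely, $P_{4c}$ is connected to $P_{4a}$, and for $5\leq n\leq8$ each polygon with $n$ boundary points is connected to $P_{na}$.

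A mutation acts on potentials as follows. Choose coordinates in which the relevant edge has $y$-exponent $-1$, pick a factor $1+\gamma x$ of its edge polynomial, and substitute $y\mapsto y(1+\gamma x)$. The chosen base point moves to the opposite side. The coordinates of the other base points are multiplied by powers of $\gamma$. So the configuration changes by a torus-equivariant isomorphism between the spaces $\mathcal{C}_\Delta$. The surface $Z_H$ does not change, because it is the relatively minimal model of the pencil. We may therefore assume that $\Delta$ is in the list.

Propositions \ref{TowerProp} and \ref{CasesProp} give a holomorphic map $\mathcal{C}_\Delta\to\fM$ with relatively compact image. Composing it with $H\mapsto(p_1,\dots,p_n)$, we obtain $\Theta$ and $(i)$.

For $(ii)$ we must find the kernel of the Kodaira-Spencer map. By \eqref{basePoints} the family is constant in the direction $c_1(X)$. Conversely, suppose that the class in a direction $u=[u_1,\dots,u_n]$ vanishes. The components of $D$ are $(-2)$-curves, hence rigid, so the first order deformation of the pair $(Z_H,D)$ is trivial as well. Its period point $D^\perp\to\operatorname{Pic}^0(D)\cong\C^*$ is then stationary. Up to signs, the periods are the torus-invariant monomials in the coordinates of the $p_l$ (see \cite{GHK}). So the configuration moves tangentially to its torus orbit, a condition which is unchanged by mutations. By \eqref{basePoints}, $u_{l+1}-u_l=\ell(v_{l+1}-v_l)$ for some linear function $\ell$. This says that $u\in\C c_1(X)$.
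\end{proof}

\section{$\Delta=P_3,\,P_{4a},\,P_{4b},\,P_{5a},\,P_{6a}$}\label{HighSec}

These polygons are contained in the hexagon $P_{6a}$, so $Y=Y_\Delta$ dominates $S_6$. Let $(x,y)$ be toric coordinates at a fixed point, of weights $e_1,e_2$. Choose a cocharacter $\lambda=(1,N)$ with $N>n$, not parallel to any ray of the fan. Each boundary curve carries a toric coordinate of positive $\lambda$-weight, which identifies the complement of one of its endpoints with $\C$. Exactly one maximal cone contains $\lambda$. Hence these affine lines are pairwise disjoint, except for the two axes of the chart $(x,y)$.

On each of these lines other than $\{x=0\}$ we blow up successively as many points as $\Delta$ prescribes, letting their coordinates range over all of $\C$. Let $a_1,\dots,a_r$ be the coordinates of the points on $\{y=0\}$. For all values of the parameters, the resulting surface contains an affine plane with coordinates $x$ and
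\begin{equation*}
y'=y\Big/\prod_{i=1}^r(x-a_i).
\end{equation*}
We blow up the remaining points successively on the line $\{x=0\}$ of this plane, with arbitrary values of $y'$. These parameters have weight $e_2-re_1$.

All weights are positive on $\lambda$, so this is a linear tower. Over the locus where every parameter is nonzero it is the family over $\mathcal{C}_\Delta$. The weights span $\R^2$, as the edge directions of $\Delta$ do. So this locus lies in $V^\chi$, for any generic $\chi$ in the cone of weights.

\section{$\Delta=P_{7a},\,P_{8a}$}

For $P_{8a}$ we have $Y_\Delta=\PP^1\times\PP^1$, with two points on each boundary line. For $P_{7a}$, $Y_\Delta$ is the blowup of $\PP^1\times\PP^1$ at $(0,0)$. There are two points on each of the two lines at infinity, and one on each of the other three boundary curves.

In both cases, translate the affine coordinates $(x,y)$ so that the first points on the lines at infinity become $(0,\infty)$ and $(\infty,0)$. The finite boundary lines become $\{x=x_0\}$ and $\{y=y_0\}$, where
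\begin{equation}\label{nonzero}
x_0\neq0,\qquad y_0\neq0.
\end{equation}
The blowup of $\PP^1\times\PP^1$ at $(0,\infty)$ and $(\infty,0)$ is $Y=S_6$, with $T$ scaling the \emph{new} coordinates. We define a tower over $Y$ by the following centres, all parameters being arbitrary complex numbers:
\begin{itemize}
\item the points $(\xi,\infty)$ and $(\infty,\eta)$ on the proper transforms of the lines at infinity;
\item the point $(x,y)=(a_1,y_0)$, which gives a chart $(x,y_1)$ with $y_1=(y-y_0)/(x-a_1)$;
\item the point $(x,y_1)=(a_2,0)$, which gives a chart $(x,y_2)$ with $y_2=y_1/(x-a_2)$;
\item for $P_{8a}$: the point $(x,y_2)=(x_0,c)$, and then the point $y_2=c'$ on the proper transform of the line $\{x=x_0\}$ of this chart;
\item for $P_{7a}$, where we set $x_0=a_2$: the point $(x,y_2)=(x_0,c)$, and the point $y_1=c'$ on the proper transform of the line $\{x=x_0\}$ of the chart $(x,y_1)$.
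\end{itemize}
The weights are among $e_1$, $e_2$, $e_2-e_1$, $e_2-2e_1$, and are all positive on $(1,3)$. By construction the family over $\mathcal{C}_\Delta$ is a pullback of this tower. The parameters $x_0,y_0$ have weights $e_1,e_2$. So by \eqref{nonzero} the classifying map takes values in $V^\chi$ for $\chi=e_1+e_2$.

\section{$\Delta=P_9$}\label{P9Sec}

Here $Y_\Delta=\PP^2$, with three points $p_{i1},p_{i2},p_{i3}$ on each side $D_i$ of the coordinate triangle.

\subsection{First step: a Cremona transformation}

Blow up $p_{11},p_{21},p_{22}$, with total exceptional divisors $E_{11},E_{21},E_{22}$, and let $l$ be the class of a line. Contract in turn the $(-1)$-curves of classes
\begin{equation*}
D_2=l-E_{21}-E_{22},\qquad l-E_{11}-E_{21},\qquad l-E_{11}-E_{22}.
\end{equation*}
Since $p_{11}\notin D_2$, this is possible over all of $\mathcal{C}_\Delta$, including where $p_{21}=p_{22}$. The last two curves meet the boundary once, along $D_3$.

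We arrive at a new plane, in which $D_1$ is a line and $D_3$ is a smooth conic transverse to it. The curve $D_2$ is contracted to a point $p''\in D_1\cap D_3$. Our surface is recovered by blowing up $p''$, and then one point on $D_2$, two points on $D_1$ and five points on $D_3$. None of these eight points is a node of the boundary.

Let $p'$ and $p$ be the first points on $D_1$ and $D_3$. Choose affine coordinates $(x,y)$ with origin $p$ and with $D_1$ at infinity, such that $p'$ and $p''$ are the directions of the $x$-axis and the $y$-axis. They are unique up to $T$, and locally on $\mathcal{C}_\Delta$ they can be chosen holomorphically. The affine part of $D_3$ is a graph
\begin{equation*}
y=\phi(x)=\alpha x+\beta+\frac{\kappa}{x_0-x},\qquad\kappa\neq0,\quad\phi(0)=0.
\end{equation*}
The five points on it have abscissae $a_1=0,a_2,\dots,a_5$, all different from $x_0$.

\subsection{Second step: Newton interpolation}

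Let $Y=S_6$ be the blowup of $p,p',p''$. We first blow up the point of slope $y/x=\eta$ on the proper transform of the line at infinity. Next we blow up the point over $p''$ given by the line $\{x=\xi\}$. Then we start from the chart $(x,y_1=y/x)$ and, for $k=2,\dots,5$, blow up the point
\begin{equation*}
(x,y_{k-1})=(a_k,c_k),\qquad\text{setting}\quad y_k=\frac{y_{k-1}-c_k}{x-a_k}.
\end{equation*}
The parameters $\xi$ and $a_k$ have weight $e_1$, $\eta$ has weight $e_2-e_1$, and $c_k$ has weight $e_2-(k-1)e_1$. These are all positive on $(1,5)$, so we have a linear tower.

The family over $\mathcal{C}_\Delta$ is obtained by taking for $c_k$ the divided difference $\phi[a_1,\dots,a_k]$. This remains true when some $a_i$ coincide, because the proper transform of $D_3$ is the graph $y_k=\phi[a_1,\dots,a_k,x]$. For $k\geq3$,
\begin{equation*}
c_k=\frac{\kappa}{(x_0-a_1)\cdots(x_0-a_k)}\neq0.
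\end{equation*}
So the classifying maps take values in $V^\chi$, where $\chi=2e_2-5e_1$ is the sum of the weights of $c_3$ and $c_4$. This completes the proofs of Proposition \ref{CasesProp} and Theorem \ref{MainThm}.

\section{Degenerations of the low degree mirrors}\label{LowSec}

We turn to Theorem \ref{LowThm}. Let $Z$ be one of the two surfaces. A holomorphic vector field on $Z$ is vertical, because there are three singular fibres. It is also tangent to a section, so it vanishes. Therefore the cscK classes form an open set \cite{LS}. As cscK polarisations are $K$-semistable \cite{DonLower}, it suffices to show that every ample $\Q$-divisor $L$ is $K$-unstable.

For a class $P$ put $A(P)=P^2/2$. Write $A=A(L)$ and $F=-K_Z\cdot L$. Recall that a finitely generated decreasing filtration of the section ring defines a test configuration. If its total weight on $H^0(mL)$ is $b_0m^3+\frac12b_1m^2+O(m)$, then its Donaldson-Futaki invariant is a positive multiple of
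\begin{equation}\label{DF}
Fb_0-Ab_1.
\end{equation}

\subsection{A smooth test configuration}

Let $Z^\tau$ be the rational elliptic surface of the pencil spanned by the triple line at infinity and the cubic $D$ with affine equation
\begin{equation*}
x_2^2-x_1^3-\tau x_1^2\quad(d=1),\qquad(x_2-x_1^2)(x_2-\tau)\quad(d=2).
\end{equation*}
The triple line gives the fibre $II^*$, respectively $III^*$, and $Z^\tau\cong Z$ for $\tau\neq0$. Give $(x_1,x_2)$ the weights $(2,3)$, respectively $(1,2)$, and give $\tau$ weight $2$. Then $Z^0$ has a $\C^*$-action, fixing the origin $o\in D$.

The cone of curves of $Z^0$ is generated by fibre components and finitely many sections. All of these deform to $Z^\tau$, and ampleness is open, so $Z^0$ and $Z$ have the same ample cone. Thus $\{Z^\tau\}$ is a test configuration for $(Z,L)$. Zariski decompositions are numerically the same on the two surfaces, and nef divisors on either are semiample.

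We linearise line bundles on $Z^0$ so that the fibre at $o$ has weight zero. Sections are then graded by their weighted degree in $x_1,x_2$. For nef $P$, let $I(P)m^3+\frac12M(P)m^2+O(m)$ be the total degree of $H^0(Z^0,mP)$. When $P\cdot D>0$ the higher cohomology vanishes, and equivariant Riemann-Roch gives $I(P)=P^3/6$ and $M(P)=P^2\cdot c_1/2$, in terms of equivariant intersection numbers.

The weight of the equation of $D$ exceeds that of $dx_1\wedge dx_2$ by one, so $c_1=[D]+1$ equivariantly. The normalisation of each component $D_i$ of $D$ has a coordinate of weight $1$ at $o$, so $P^2\cdot[D_i]=(P\cdot D_i)^2$. Hence
\begin{equation*}
M(P)=A(P)+\frac12\sum_i(P\cdot D_i)^2.
\end{equation*}
The limit $\tau\to0$ takes a polynomial to its part of top degree, so the weights of our test configuration are minus the degrees. By \eqref{DF}, it destabilises $(Z,L)$ precisely when $G(L)>0$, where
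\begin{equation}\label{Gdef}
G(P)=(P\cdot D)\,I(P)-A(P)\Big(A(P)+\frac12\sum_i(P\cdot D_i)^2\Big).
\end{equation}

\subsection{Zariski decompositions}

If $d=1$ put $D_1=D$ and $\delta=6$. If $d=2$, label the components so that $L\cdot D_1\leq L\cdot D_2$, and put $\delta=2$. In both cases $\delta$ is the weight of the equation of $D_1$. Let $c$ be the first $y>0$ at which $L-yD_1$ fails to be big or, when $d=2$, has degree zero on $D_2$. For $0\leq y\leq c$, let $P_y$ be the nef part of $L-yD_1$ on $Z^0$, and put $w(y)=P_y\cdot D_1$.

\begin{lemma}\label{ZarLemma}
There is a sequence of contractions of $(-1)$-curves, with total transforms $E_1,\dots,E_k$, and there are rational numbers $0<t_1\leq\dots\leq t_k<c$, such that
\begin{equation*}
P_y=L-yD_1-\sum_j(y-t_j)_+E_j.
\end{equation*}
Each contracted curve meets the image of $D$ once, at a smooth point of $D$ lying on $D_1$. Moreover,
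\begin{equation}\label{derivs}
\frac{d}{dy}A(P_y)=-w,\qquad\frac{d}{dy}I(P_y)=-\frac{w^2}{2}-\delta A(P_y).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that, after some contractions, the image of $L-yD_1$ reaches its nef threshold at some $y<c$. Then it has degree zero on a curve $\Gamma$ with $\Gamma\cdot D_1>0$. The Hodge index theorem gives $\Gamma^2<0$, so $\Gamma\neq D_1$. Also $\Gamma\neq D_2$, since $y<c$. The image of $D$ is anticanonical, so by adjunction $\Gamma$ is a $(-1)$-curve with $\Gamma\cdot D=1$. We contract it and continue.

With our linearisations, the derivative of $P_y$ is $-[D_1]-\delta-\sum_{t_j<y}[E_j]$. Since $P_y$ has degree zero on the contracted curves, \eqref{derivs} follows.
\end{proof}

\section{$K_X^2=1$}

In this case $A(P_c)=I(P_c)=0$, so $G(P_c)=0$. Abbreviate $A_y=A(P_y)$ and $I_y=I(P_y)$. On an interval where $j$ curves have been contracted we have $w'=-j$, with $j\leq9$. By \eqref{derivs},
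\begin{equation*}
\frac{d}{dy}\Big(I_y-\frac{wA_y}{2}\Big)=\Big(\frac j2-6\Big)A_y\leq0,
\end{equation*}
so $I_y\geq wA_y/2$. Differentiating \eqref{Gdef}, we find
\begin{equation*}
\frac{d}{dy}G(P_y)=-jI_y+(j-4)wA_y\leq\Big(\frac j2-4\Big)wA_y.
\end{equation*}
This is nonpositive for $j\leq8$, and negative near $y=0$.

If $j=9$ the contracted surface is $\PP^2$. Putting $s=c-y$, we have $w=9s$, $A_y=9s^2/2$ and $I_y=45s^3/2$. So $G(P_y)=0$ on this last interval. In all cases $G(L)>0$, and $(Z,L)$ is $K$-unstable.

\section{$K_X^2=2$}\label{Deg2Sec}

Now $G$ takes both signs on the ample cone, and we need a second test configuration. Rescale $L$ so that $c=1$, and put
\begin{equation*}
p=L\cdot D_1,\quad q=P_1\cdot D_1,\quad e=P_1\cdot D_2,\quad\alpha=A(P_1),\quad a=\int_0^1w.
\end{equation*}
Then $L\cdot D_2=e+2$, $F=p+e+2$, $A=a+\alpha$ and
\begin{equation*}
w(y)=p+2y-\sum_{j=1}^k(y-t_j)_+.
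\end{equation*}
We have $k\leq8$, since $D_2$ remains a $(-2)$-curve.

Suppose $e>0$. Then $P_1^2=0$ by the definition of $c$. So $P_1$ is a multiple of the class of a conic bundle, which has degree $2$ on $D$. That class has positive degree on $D_2$. It also has positive degree on $D_1$, because $P_y$ is big for $y<1$. Thus
\begin{equation}\label{dichotomy}
\text{either }e=0,\qquad\text{or }e=q\text{ and }\alpha=I(P_1)=0.
\end{equation}

\subsection{A second test configuration}

Filter $H^0(Z,mL)$ by $\min(\operatorname{ord}_{D_1},m)$. This is a variant of the slope construction of Ross-Thomas \cite{RossThomas}. It is finitely generated, as $P_y$ is semiample and piecewise affine. Its total weight is $\sum_{i=1}^mh^0(mP_{i/m})$. By Kawamata-Viehweg vanishing, Riemann-Roch and the trapezium rule, this equals
\begin{equation*}
\Big(A-\int_0^1(1-y)w\Big)m^3+\frac{e+1}{2}m^2+O(m).
\end{equation*}
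By \eqref{DF}, its Donaldson-Futaki invariant is a positive multiple of $\Phi+(p+1)\alpha$, where
\begin{equation*}
\Phi=(p+1)a-F\int_0^1(1-y)w.
\end{equation*}
So Theorem \ref{LowThm} follows from the next statement.

\begin{prop}\label{IneqProp}
If $\Phi+(p+1)\alpha\geq0$, then $G(L)>0$.
\end{prop}

\subsection{An identity}

Put $u_j=1-t_j$ and $S=\sum u_j=p+2-q$. Since $p\leq e+2$, \eqref{dichotomy} gives $S\leq4$. Let $a+g(\frac12-y)$ be the orthogonal projection of $w$ to the affine functions in $L^2[0,1]$, and let $R$ be the squared norm of the remainder. With $\sigma(u)=3u^2-2u^3$, integration gives
\begin{gather*}
a=p+1-\frac12\sum u_j^2,\qquad g=\sum\sigma(u_j)-2,\qquad\Phi=\frac{a(p-e)}{2}-\frac{Fg}{12},\\
r_0:=a+\frac g2-p=\sum t_ju_j^2,\qquad r_1:=a-\frac g2-q=\sum t_j^2u_j.
\end{gather*}
As $\sigma(u)\leq9u/8$, we have $g\leq5/2$. By \eqref{derivs},
\begin{equation*}
I(L)=I(P_1)+2\alpha+\int_0^1\Big(\frac{w^2}{2}+2yw\Big)=I(P_1)+2\alpha+\frac{a^2}{2}+\frac{g^2}{24}+\frac R2+a-\frac g6.
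\end{equation*}
Substituting in \eqref{Gdef} and using \eqref{dichotomy}, we obtain
\begin{align}
G(L)&=G_0+\alpha\Big(\sum u_j^2-\frac{p^2}{2}\Big)+FI(P_1)-\alpha^2,\label{Gsplit}\\
G_0&=\Big(2-\frac g2\Big)\Phi+\frac a2(pr_0+er_1)+\frac F2R.\label{Gzero}
\end{align}

\begin{lemma}\label{ILemma}
If $\alpha>0$, then $q>0$ and
\begin{equation*}
I(P_1)\geq\max\Big\{\frac{2\alpha^2}{q},\ \frac{4\sqrt2}{3}\alpha^{3/2},\ \frac{q\alpha}{3}\Big\}.
\end{equation*}
\end{lemma}

\begin{proof}
Here $e=0$, and $q=P_1\cdot D>0$ by the Hodge index theorem. A section of $mP_1-iD$ that vanishes on $D_1$ also vanishes on $D_2$, for degree reasons. So the graded pieces of $H^0(Z^0,mP_1)$, filtered by powers of the equation of $D$, embed in $H^0(D_1,\mathcal{O}(mq))$. This space has the degrees $0,\dots,mq$, each once, and the equation of $D$ has degree $4$. Hence the degree $\zeta$ part of $H^0(mP_1)$ has dimension at most $1+\frac14\min(\zeta,mq)$.

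The limiting density of the rescaled degrees therefore has mass $\alpha$, has first moment $I(P_1)$, and is bounded by $\frac14\min(\zeta,q)$. The bounds $q/4$ and $\zeta/4$ give the first two estimates. The density is concave on its support \cite{Okounkov}, which is an interval $[0,\zeta_{\max}]$ with $\zeta_{\max}\geq q$. So its barycentre is at least $q/3$.
\end{proof}

\subsection{Proof of Proposition \ref{IneqProp} when $\Phi\geq0$}

All terms of \eqref{Gzero} are nonnegative. If $k>0$, then $R>0$. If $k=0$, then $g=-2$, $a=p+1$ and $q=p+2$, so $\Phi\neq0$ both for $e=0$ and for $e=q$. Thus $G_0>0$, which settles the case $\alpha=0$.

If $\alpha>0$, then $e=0$, $q=F-S$ and $p\leq F/2$. Combining the first and third bounds of Lemma \ref{ILemma} with weights $q/(2F)$ and $1-q/(2F)$, we get
\begin{equation*}
FI(P_1)-\alpha^2\geq\frac{F^2-S^2}{6}\,\alpha.
\end{equation*}
On the other hand $\sum u_j^2-p^2/2\geq(S^2-F^2)/8$, because $k\leq8$. So $G(L)\geq G_0>0$ by \eqref{Gsplit}.

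\subsection{Proof of Proposition \ref{IneqProp} when $\Phi<0$}

The hypothesis forces $\alpha>0$. So $e=0$, $F=p+2$, and $\Phi<0$ reads
\begin{equation}\label{gBound}
(p+2)g>6pa.
\end{equation}
In particular $g>0$, so $k\geq3$.

\emph{A lower bound for $G(L)$.} Concavity of $w$ gives $a\geq p/2$. With \eqref{gBound} this yields $g(p+1)\geq p^2$, and so
\begin{equation*}
\Big(2-\frac g2\Big)(p+1)-\sum u_j^2+\frac{p^2}{2}=2a+\frac{p^2-g(p+1)}{2}\leq2a.
\end{equation*}
After the $k$ contractions the image of $D$ has square $k\geq3$. The Hodge index theorem then gives $s:=\sqrt{6\alpha}\leq q\leq F$. By the second bound of Lemma \ref{ILemma}, $I(P_1)\geq\frac23s\alpha$, while $\alpha^2\leq\frac16Fs\alpha$. Hence $FI(P_1)-\alpha^2\geq s\alpha$. We insert these bounds and $\Phi\geq-(p+1)\alpha$ in \eqref{Gsplit} and \eqref{Gzero}, and obtain
\begin{equation}\label{almost}
G(L)\geq\frac{apr_0}{2}+R-\frac{s^2(2a-s)}{6}\geq\frac{apr_0}{2}+R-\frac{qa^2}{6}.
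\end{equation}

The remainder $w-a-g(\frac12-y)$ has mean zero, equals $-r_0$ at $y=0$, and has slope at most $2+g$. Therefore $R\geq r_0^3/(3(2+g))$. If $a>p$, then $0<a-p\leq1$, so
\begin{equation*}
r_0^2=\Big(a-p+\frac g2\Big)^2\geq(a-p)^2\Big(1+\frac g2\Big).
\end{equation*}
It follows that $3ap+2r_0^2/(2+g)\geq a^2$. This inequality is trivial if $a\leq p$. So \eqref{almost} gives
\begin{equation*}
G(L)\geq\frac{a^2}{6}(r_0-q),
\end{equation*}
and it remains to show that $q<r_0$.

\emph{The inequality $q<r_0$.} Put $r=r_0+r_1=\sum t_ju_j$. We claim that
\begin{equation}\label{quant}
g(1-g)\leq3r(g+r_1).
\end{equation}
Suppose first that $t_3\leq3/5$. We have $\sigma(t)+\sigma(1-t)=1$, and $\sigma(t)\leq3t(1-t)$ on $[0,3/5]$. So $1-g\leq\sum_{j\leq3}\sigma(t_j)\leq3r$, which implies \eqref{quant}.

Suppose now that $t_3>3/5$. For $t=1-u\geq3/5$ we have
\begin{equation*}
3tu\big(\sigma(u)+t^2u\big)-\sigma(u)=u^3(3t^2-1)\geq0.
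\end{equation*}
So the affine inequality $x\leq3r(x+r_1)$ holds at $x=\sum_{j\geq3}\sigma(u_j)$, as well as at $x=0$. Since $g$ lies between these values, it holds at $x=g$. This proves \eqref{quant}.

If $q\geq r_0$, the definitions of $r_0$ and $r_1$ give $p\geq g+r_1$ and $a\geq g/2+r$. Then, by \eqref{quant},
\begin{equation*}
6pa\geq3pg+6pr\geq pg+2g^2+6r(g+r_1)\geq(p+2)g,
\end{equation*}
contradicting \eqref{gBound}. This completes the proofs of Proposition \ref{IneqProp} and Theorem \ref{LowThm}. \qed

\end{document}
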